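\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\act}[1]{{}^{#1}}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Foster-Greenwood and Kriloff classified the Drinfeld orbifold algebras for the permutation representation of the symmetric group. The hard part of their theorem is the existence of a three-parameter family whose commutator relations involve $3$-cycles and $5$-cycles. We give a short proof of the full classification. For generic parameters, a change of generators removes the entire constant part of the relations, including all $5$-cycles. In the new generators the second obstruction to the Poincar\'e-Birkhoff-Witt property is vacuous, and the first reduces to a one-line identity in the group algebra.
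\end{abstract}

\title[Orbifold algebras for $S_n$ by a change of generators]
{Drinfeld orbifold algebras for symmetric groups by a change of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

When a finite group $G$ acts linearly on a vector space $V$, one can try to deform the skew group algebra $S(V)\#G$ by prescribing nonzero commutators for the vectors in $V$. Commutators in the group algebra lead to the graded Hecke algebras of Drinfeld~\cite{Drinfeld}. Commutators that also have a part of degree one lead to the Drinfeld orbifold algebras of Shepler and Witherspoon~\cite{SW}. In the first setting the Poincar\'e-Birkhoff-Witt (PBW) property is a linear condition on the commutators. In the second there are also two nonlinear conditions, known as the first and second obstructions.

Halbout, Oudom, and Tang~\cite{HOT} studied these obstructions for real representations in which the group is abelian or preserves a complex structure. The permutation representation of $S_n$ is of neither kind, and it was treated by Foster-Greenwood and Kriloff~\cite{FGK}, who later considered doubled representations as well~\cite{FGK2}. Their classification, which we state with explicit formulas in Theorem~\ref{thm:main}, can be summarized as follows.

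\begin{theorem*}[Foster-Greenwood and Kriloff]
Let $S_n$, $n\geq3$, permute the coordinates of $\CC^n$. The Drinfeld orbifold algebra maps fall into two families. One has a single parameter and is supported on the identity. The other is supported on $3$-cycles and $5$-cycles and has three parameters, or two if $n=3$.
\end{theorem*}

The only earlier proof we know is the original one. Most of it is spent on showing that the second family clears both obstructions. This is done one conjugacy class at a time, after a reduction by orbits of factorizations, and the second obstruction alone takes seven cases and six tables~\cite[Sections~5 and~7]{FGK}.

We do not evaluate either obstruction for that family. We start instead from the relations
\begin{equation}\label{eq:intro}
[e_i,e_j]=\sum_{k\neq i,j}\bigl(e_j\,(ijk)-e_i\,(jik)\bigr)\qquad(i\neq j).
\end{equation}
They violate the customary normalization, under which the coefficient of a group element is fixed by that element. In exchange they have no constant term, so there is no second obstruction, and the first takes a few lines. We then replace $e_i$ by $3e_i+N_i$, where $N_i$ is the sum of the $3$-cycles that move $i$. This restores the normalization and produces exactly the $5$-cycle terms of~\cite{FGK}. Rescaling the generators and adding a central element reaches a dense set of parameters, which suffices. The only result we quote is the general PBW criterion~\cite[Theorem~3.1]{SW}, which is also the starting point of~\cite{FGK}.

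Shifting generators by elements of the group algebra is a known device. Ram and Shepler~\cite[Theorem~3.5]{RS} use it to compare the graded Hecke algebras of Drinfeld and Lusztig, and the fact that the normalization can always be arranged is~\cite[Theorem~7.2(ii)]{SW}. Our contribution is the presentation~\eqref{eq:intro} and the existence proof it gives. The proof that there are no other maps is a condensed form of the one in~\cite{FGK}, with linear algebra in place of Hochschild cohomology and Solomon's theorem.

Section~\ref{sec:prelim} recalls the PBW criterion, and Section~\ref{sec:algebras} states the classification. Section~\ref{sec:cocycles} finds the candidate maps. Section~\ref{sec:lifting} deduces the classification from the existence of the second family, which is proved in Section~\ref{sec:existence}. A closing remark explains~\eqref{eq:intro} in terms of a graded Hecke algebra of type $B_n$.

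\section{Preliminaries}\label{sec:prelim}

In this section $G$ is any finite group acting linearly on a complex vector space $V$ with basis $e_1,\dots,e_n$. We write $\act{g}v$ for the action and $V^g$ for the fixed space of $g$. The skew group algebras $T(V)\#G$ and $S(V)\#G$ are obtained from the tensor and symmetric algebras by adjoining $G$, subject to $gvg^{-1}=\act{g}v$. Vectors have degree one and group elements have degree zero.

\subsection*{Cochains}
A \textbf{$k$-cochain} is an alternating $k$-linear map $\alpha\colon V^k\to S(V)\#G$. We write $\alpha=\sum_g\alpha_g\,g$ with $\alpha_g$ valued in $S(V)$. The cochain is \textbf{linear} if all $\alpha_g$ take values in $V$, \textbf{constant} if they take values in $\CC$, and \textbf{invariant} if
\[
\alpha(\act{h}v_1,\dots,\act{h}v_k)=h\,\alpha(v_1,\dots,v_k)\,h^{-1}\qquad\text{for all }h\in G.
\]
For $2$-cochains $\alpha$ and $\beta$ with $\beta$ linear, we follow~\cite{FGK} in defining the $3$-cochains
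\begin{align*}
\psi(\alpha)(v_1,v_2,v_3)&=\sum_{g\in G}\sum_{\cyc}\alpha_g(v_1,v_2)\,(\act{g}v_3-v_3)\,g,\\
\phi(\alpha,\beta)(v_1,v_2,v_3)&=\sum_{g\in G}\sum_{\cyc}\alpha\bigl(v_3+\act{g}v_3,\ \beta_g(v_1,v_2)\bigr)\,g.
\end{align*}
The inner sums run over the three cyclic permutations of $v_1,v_2,v_3$.

\subsection*{Drinfeld orbifold algebras}
Let $\kappa=\kappa^L+\kappa^C$ be the sum of a linear and a constant $2$-cochain. The filtered algebra
\[
\cH_\kappa=T(V)\#G\big/\bigl\langle vw-wv-\kappa(v,w)\mid v,w\in V\bigr\rangle
\]
is spanned by the ordered monomials $e_1^{m_1}\cdots e_n^{m_n}g$. It is a \textbf{Drinfeld orbifold algebra} if they form a basis, or equivalently if the natural map $S(V)\#G\to\gr\cH_\kappa$ is an isomorphism. In that case, replacing $\kappa$ by $\kappa^Lt+\kappa^Ct^2$ gives what is called a Drinfeld orbifold algebra over $\CC[t]$.

\begin{theorem}[{\cite[Theorem~3.1]{SW}}]\label{thm:SW}
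The algebra $\cH_\kappa$ is a Drinfeld orbifold algebra if and only if $\kappa$ is invariant and
\begin{align}
\psi(\kappa^L)&=0,\label{eq:cocycle}\\
\phi(\kappa^L,\kappa^L)&=2\psi(\kappa^C),\label{eq:first}\\
\phi(\kappa^C,\kappa^L)&=0.\label{eq:second}
\end{align}
\end{theorem}

Conditions~\eqref{eq:first} and~\eqref{eq:second} are the \textbf{first} and \textbf{second obstructions}.

\begin{definition}
We call $\kappa$ a \textbf{Drinfeld orbifold algebra map} if it satisfies the conditions of Theorem~\ref{thm:SW} and the normalization $\im\kappa^L_g\subseteq V^g$ for all $g\in G$.
\end{definition}

Up to filtered isomorphism, every Drinfeld orbifold algebra comes from such a map~\cite[Theorem~7.2(ii)]{SW}, and this is why the classification is phrased in terms of them. Theorem~\ref{thm:SW} itself does not assume the normalization.

\section{Orbifold algebras for symmetric groups}\label{sec:algebras}

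From now on $G=S_n$ with $n\geq3$, acting by $\act{g}e_i=e_{g(i)}$. Permutations are composed from right to left. Let $C_k$ be the set of $k$-cycles, and let $\bar g\subseteq[n]=\{1,\dots,n\}$ be the set of letters moved by $g$. For $I\subseteq[n]$ put $e_I=\sum_{i\in I}e_i$, and use the same notation for any other family indexed by $[n]$.

Let $\theta_1,\dots,\theta_n$ be the dual basis of $V^*$. We write exterior products by juxtaposition, so that $(\theta\theta')(v,w)=\theta(v)\theta'(w)-\theta(w)\theta'(v)$. Each permutation $g$ determines a $2$-form
\[
\omega_g=\sum_{i=1}^n\theta_i\theta_{g(i)},\qquad\text{that is,}\qquad
\omega_g(e_i,e_j)=\delta_{g(i),j}-\delta_{g(j),i}.
\]
It satisfies $\omega_{g^{-1}}=-\omega_g$ and $\omega_g(e_{[n]},\,\cdot\,)=0$.

\begin{definition}
Define invariant $2$-cochains $\ell$, $\Omega_3$, and $\Omega_5$ by
\[
\ell(e_i,e_j)=e_i-e_j,\qquad
\Omega_3=\sum_{g\in C_3}\omega_g\,g,\qquad
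\Omega_5=\sum_{g\in C_5}(2\omega_{g^2}-\omega_g)\,g.
\]
For $a,b,c\in\CC$, let
\[
\kappa_{a,b,c}=\sum_{g\in C_3}\bigl(a\,e_{\bar g}+b\,e_{[n]\setminus\bar g}\bigr)\,\omega_g\,g+c\,\Omega_3+(a-b)^2\,\Omega_5 .
\]
\end{definition}

On a pair of distinct basis vectors this reads
\begin{multline*}
\kappa_{a,b,c}(e_i,e_j)=\sum_{k\neq i,j}\bigl(a\,e_{\{i,j,k\}}+b\,e_{[n]\setminus\{i,j,k\}}+c\bigr)\bigl((ijk)-(jik)\bigr)\\
+(a-b)^2\Biggl(\sum_{\substack{g\in C_5\\ g^2(i)=j}}2(g-g^{-1})-\sum_{\substack{g\in C_5\\ g(i)=j}}(g-g^{-1})\Biggr),
\end{multline*}
which is the formula of~\cite[Theorem~3.2]{FGK}. The map determines $a$, $b$, and $c$, except that $b$ drops out when $n=3$. The next theorem combines Theorems~6.1 and~6.2 and Proposition~6.3 of~\cite{FGK}.

\begin{theorem}\label{thm:main}
For the permutation representation of $S_n$, $n\geq3$, the Drinfeld orbifold algebra maps are exactly the maps $d\ell$ with $d\in\CC$ and the maps $\kappa_{a,b,c}$ with $a,b,c\in\CC$.
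\end{theorem}

In particular, the linear part cannot be nonzero both at the identity and at another group element. The maps $d\ell$ give the Lie orbifold algebras of~\cite{FGK}, and the maps $\kappa_{0,0,c}$ give the graded Hecke algebras.

\section{Invariant cocycles}\label{sec:cocycles}

One lemma determines both the possible linear parts and the freedom in the constant part. That linear algebra in the style of~\cite[Lemma~1.8]{RS} can replace cohomology here is noted in~\cite[Section~4]{FGK}. The sign argument below is used there for double transpositions, and the argument at the identity is that of~\cite[Lemma~3.1]{FGK2}.

\begin{lemma}\label{le:cocycles}
Let $\alpha$ be an invariant $2$-cochain with $\psi(\alpha)=0$ and $\im\alpha_g\subseteq\CC\oplus V^g$ for all $g$. Then there are $a,b,c,d\in\CC$ such that
\[
\alpha=d\ell+\sum_{g\in C_3}\bigl(a\,e_{\bar g}+b\,e_{[n]\setminus\bar g}+c\bigr)\,\omega_g\,g .
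\]
\end{lemma}

\begin{proof}
The transposition $(12)$ negates $\alpha_1(e_1,e_2)$, so this element equals $d(e_1-e_2)$ for some $d$. By invariance, $\alpha_1=d\ell$.

Let $g\neq1$. Since $V=V^g\oplus(g-1)V$, we may view the values of $\psi(\alpha)_g$ in $(\CC\oplus V^g)\otimes(g-1)V$. Applying $\theta_{g(i)}$ to the second factor gives
\[
\alpha_g\wedge(\theta_i-\theta_{g(i)})=0.
\]
So the vector-valued $2$-form $\alpha_g$ is divisible by every $\theta_i-\theta_{g(i)}$ with $i\in\bar g$.

Suppose that one of the cycles of $g$ is a transposition $(ij)$, and write $\alpha_g=(\theta_i-\theta_j)\wedge\beta$. Exchanging $\theta_i$ and $\theta_j$ changes $\beta$ by a multiple of $\theta_i-\theta_j$, so it negates $\alpha_g$. But $(ij)$ commutes with $g$ and fixes $V^g$ pointwise, so by invariance the exchange preserves $\alpha_g$. Hence $\alpha_g=0$.

If $g$ has no cycle of length two and is not a $3$-cycle, then the forms $\theta_i-\theta_{g(i)}$ span a space of dimension at least three, and again $\alpha_g=0$.

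Finally, for $g=(123)$ we get $\alpha_g=u\,(\theta_1-\theta_2)(\theta_2-\theta_3)=u\,\omega_g$ with $u\in\CC\oplus V^g$. Invariance under permutations of $\{4,\dots,n\}$ gives $u=a\,e_{\bar g}+b\,e_{[n]\setminus\bar g}+c$. Conjugation carries this formula to all $3$-cycles.
\end{proof}

\section{Lifting to deformations}\label{sec:lifting}

The following proposition is proved in Section~\ref{sec:existence}, independently of Sections~\ref{sec:cocycles} and~\ref{sec:lifting}.

\begin{proposition}\label{prop:existence}
For all $a,b,c\in\CC$, the cochain $\kappa_{a,b,c}$ is a Drinfeld orbifold algebra map.
\end{proposition}

To separate the two families we use the same test as~\cite[Section~6]{FGK}, namely the coefficient of $(123)$ on the triple $e_1,e_2,e_3$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\tau=\theta_{[n]}$, so that $\ell(v,w)=\tau(w)v-\tau(v)w$. Then $\psi(\ell)=0$, and since $\tau$ vanishes on the image of $\ell$,
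\[
\phi(\ell,\ell)(v_1,v_2,v_3)=-2\sum_{\cyc}\tau(v_3)\bigl(\tau(v_2)v_1-\tau(v_1)v_2\bigr)=0 .
\]
So $d\ell$ is a Drinfeld orbifold algebra map. By Proposition~\ref{prop:existence}, so is $\kappa_{a,b,c}$.

Conversely, let $\kappa$ be a Drinfeld orbifold algebra map. Lemma~\ref{le:cocycles} gives $\kappa^L=d\ell+\mu$, where $\mu=\kappa^L_{a,b,0}$ for some $a$ and $b$.

\smallskip\noindent\emph{Case $d=0$.}
Both $\kappa$ and $\kappa_{a,b,0}$ satisfy~\eqref{eq:first}, with the same left side. Their difference is therefore a constant invariant cochain killed by $\psi$. By Lemma~\ref{le:cocycles} it equals $c\,\Omega_3$ for some $c$, so $\kappa=\kappa_{a,b,c}$.

\smallskip\noindent\emph{Case $d\neq0$.}
Let $r=(123)$, and write $\ev\gamma=\gamma_r(e_1,e_2,e_3)$ for a $3$-cochain $\gamma$. If $\alpha$ is constant and invariant, then $\alpha_r(e_1,e_2)=\alpha_r(e_2,e_3)=\alpha_r(e_3,e_1)$, so $\ev\psi(\alpha)=0$. Thus~\eqref{eq:first}, applied to $\kappa$ and to $\kappa_{a,b,0}$, gives $\ev\phi(\kappa^L,\kappa^L)=\ev\phi(\mu,\mu)=0$. As $\phi(\ell,\ell)=0$ and $d\neq0$, it follows that
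\[
\ev\phi(\mu,\ell)+\ev\phi(\ell,\mu)=0 .
\]
Write $\mu_r=u\,\omega_r$ with $u\in V$. Then
\begin{align}
\ev\phi(\mu,\ell)&=2u\sum_{\cyc}\omega_r(e_3,e_1-e_2)=12u,\label{eq:twelve}\\
\ev\phi(\ell,\mu)&=\ell(2e_{\bar r},u)=2\tau(u)\,e_{\bar r}-6u .\notag
\end{align}
So $3u+\tau(u)e_{\bar r}=0$. Applying $\tau$ gives $\tau(u)=0$, hence $u=0$ and $\kappa^L=d\ell$. Now~\eqref{eq:first} says $\psi(\kappa^C)=0$, so $\kappa^C=c\,\Omega_3$ by Lemma~\ref{le:cocycles}. The computation~\eqref{eq:twelve}, with $c$ in place of $u$, gives $\ev\phi(\kappa^C,\kappa^L)=12cd$. By~\eqref{eq:second}, $c=0$ and $\kappa=d\ell$.
\end{proof}

\section{Avoiding the obstructions}\label{sec:existence}

It remains to prove Proposition~\ref{prop:existence}. We first check that~\eqref{eq:intro} defines a Drinfeld orbifold algebra, and then find the relations of $\kappa_{a,b,c}$ inside it.

\subsection*{Relations without a constant term}
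For $i\neq j$, let $M_{ij}=\sum_{k\neq i,j}(ijk)$ be the sum of the $3$-cycles sending $i$ to $j$. Then
\begin{equation}\label{eq:conj}
g\,M_{ij}=M_{g(i)g(j)}\,g\qquad\text{for all }g\in S_n .
\end{equation}
Define a linear $2$-cochain $\rho$ by $\rho(e_i,e_j)=e_jM_{ij}-e_iM_{ji}$.

\begin{lemma}\label{le:model}
The algebra $\cH_\rho$ is a Drinfeld orbifold algebra.
\end{lemma}

\begin{proof}
By~\eqref{eq:conj}, $\rho$ is invariant. It has no constant part, so by Theorem~\ref{thm:SW} we need only show that $\psi(\rho)$ and $\phi(\rho,\rho)$ vanish. After relabeling, it is enough to evaluate them on $e_1,e_2,e_3$.

Let $r=(123)$, and for $F\in S(V)\#S_n$ put $\Alt F=\sum_{\pi\in S_3}\operatorname{sgn}(\pi)\,\pi F\pi^{-1}$. The only term of $M_{12}$ that moves $3$ is $r$, so the definitions give
\begin{align*}
\psi(\rho)(e_1,e_2,e_3)&=\Alt\bigl(e_2(e_1-e_3)\,r\bigr),\\
\phi(\rho,\rho)(e_1,e_2,e_3)&=\Alt\bigl(\rho(e_3+e_1,e_2)\,r\bigr)+2\Alt\bigl(\rho(e_3,e_2)(M_{12}-r)\bigr).
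\end{align*}
The cyclic sums of $e_2(e_1-e_3)$ and of $\rho(e_3+e_1,e_2)=\rho(e_1+e_2+e_3,e_2)$ are zero. Since cyclic relabeling fixes $r$, the first two of the three alternating sums vanish. In the third,
\[
\rho(e_3,e_2)(M_{12}-r)=e_2M_{32}(M_{12}-r)-e_3M_{23}(M_{12}-r).
\]
Conjugating the last term by $r^{-1}$ does not change its alternating sum, and turns it into $e_2M_{12}(M_{31}-r)$. The two terms now cancel, because
\[
M_{32}(M_{12}-r)=(M_{12}-r)M_{31}=M_{12}(M_{31}-r).
\]
Here the first equality is~\eqref{eq:conj} for the cycles $g=(12k)$ with $k\geq4$, and the second is~\eqref{eq:conj} for $g=r$.
\end{proof}

\subsection*{A change of generators}
Let $N_i$ be the sum of the $3$-cycles that move $i$, and put
\[
f_i=3e_i+N_i\in\cH_\rho .
\]
We have $gf_ig^{-1}=f_{g(i)}$, and the $f_i$ together with $S_n$ generate $\cH_\rho$.

\begin{lemma}\label{le:shift}
In $\cH_\rho$,
\[
[f_i,f_j]=\sum_{g\in C_3}\omega_g(e_i,e_j)\,(f_{\bar g}+6-n)\,g+\Omega_5(e_i,e_j).
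\]
\end{lemma}

\begin{proof}
We have
\[
[f_i,f_j]=\bigl(9\rho(e_i,e_j)+3[e_i,N_j]-3[e_j,N_i]\bigr)+[N_i,N_j].
\]
Use $[e_i,y]=(e_i-e_{y(i)})y$ to find the coefficient of a $3$-cycle $y$ in the parenthesis. It is zero if $y$ fixes $i$ or $j$. For $y=(ijk)$ it is
\[
9e_j+3(e_i-e_j)-3(e_j-e_k)=3e_{\bar y},
\]
and for $y=(jik)$ it is $-3e_{\bar y}$ by antisymmetry. So it always equals $3e_{\bar y}\,\omega_y(e_i,e_j)$. Next,
\[
3e_{\bar y}=f_{\bar y}-\sum_{x\in C_3}|\bar x\cap\bar y|\,x
\qquad\text{and}\qquad
[N_i,N_j]=\sum_{x,y\in C_3}(\theta_{\bar x}\theta_{\bar y})(e_i,e_j)\,xy .
\]
Therefore $[f_i,f_j]=\sum_{y\in C_3}\omega_y(e_i,e_j)f_{\bar y}\,y+\Gamma(e_i,e_j)$, where $\Gamma$ is the invariant constant cochain
\[
\Gamma=\sum_{x,y\in C_3}\bigl(\theta_{\bar x}\theta_{\bar y}-|\bar x\cap\bar y|\,\omega_y\bigr)\,xy .
\]

We must show that $\Gamma=(6-n)\Omega_3+\Omega_5$. Up to relabeling, the products $xy$ of two $3$-cycles are
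\begin{gather*}
(123)(456),\qquad (123)(132)=1,\qquad (123)(234)=(12)(34),\\
(132)(132)=(124)(423)=(123),\qquad (123)(345)=(12345).
\end{gather*}
For each of these elements $g$, all factorizations are obtained from the listed ones by conjugating with the centralizer of $g$.

The elements in the first row contribute nothing. For $g=(123)(456)$ we get $\Gamma_g=\theta_{\bar x}\theta_{\bar y}+\theta_{\bar y}\theta_{\bar x}=0$. For $g=1$ we get $\Gamma_g=-3\sum_{y\in C_3}\omega_y=0$, as $y$ cancels against $y^{-1}$. For $g=(12)(34)$, the form $\Gamma_g$ involves only $\theta_1,\dots,\theta_4$. It is invariant under the three double transpositions of $\{1,2,3,4\}$, and any two of these letters are exchanged by one of them, so $\Gamma_g=0$.

Let $g=(123)$. The pair $x=y=g^{-1}$ contributes $3\omega_g$. For each $k\geq4$, the pair $x=(12k)$, $y=(k23)$ contributes
\[
\theta_{\bar x}\theta_{\bar y}-2\omega_y=(\theta_1+2\theta_2-3\theta_3)\theta_k+\theta_1\theta_2-\theta_2\theta_3-\theta_3\theta_1 ,
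\]
and the sum over its three conjugates by powers of $g$ is $-\omega_g$. Hence $\Gamma_g=(3-(n-3))\,\omega_g=(6-n)\,\omega_g$.

Let $g=(12345)$. Then $\Gamma_g$ is the sum of the five cyclic shifts of
\[
(\theta_1+\theta_2+\theta_3)(\theta_3+\theta_4+\theta_5)-(\theta_3\theta_4+\theta_4\theta_5+\theta_5\theta_3).
\]
The shifts of $\theta_p\theta_q$ add up to $\omega_{g^{q-p}}$, so
\[
\Gamma_g=(2\omega_g+3\omega_{g^2}+2\omega_{g^3}+\omega_{g^4})-(2\omega_g+\omega_{g^3})=2\omega_{g^2}-\omega_g .\qedhere
\]
\end{proof}

\subsection*{Recovering the parameters}
Lemma~\ref{le:shift} says that the $f_i$ satisfy the relations of $\kappa_{1,0,6-n}$. The other parameter values come from a rescaling and a central shift.

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
The element $f_{[n]}$ commutes with $S_n$. It also commutes with each $f_j$, by Lemma~\ref{le:shift} and the identity $\omega_g(e_{[n]},\,\cdot\,)=0$. So it is central in $\cH_\rho$.

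Put $\lambda=a-b$ and $\nu=3\lambda+nb$, and assume first that $\lambda\nu\neq0$. Define a central element $z$ and elements $h_i$ of $\cH_\rho$ by
\[
\nu z=(6-n)\lambda^2-c-b\lambda f_{[n]},\qquad h_i=\lambda f_i+z .
\]
Then $gh_ig^{-1}=h_{g(i)}$ and $[h_i,h_j]=\lambda^2[f_i,f_j]$. For every $3$-cycle $g$,
\[
a\,h_{\bar g}+b\,h_{[n]\setminus\bar g}+c
=\lambda h_{\bar g}+b\,h_{[n]}+c
=\lambda^2(f_{\bar g}+6-n).
\]
By Lemma~\ref{le:shift}, the assignment $e_i\mapsto h_i$, $g\mapsto g$ therefore defines a homomorphism $\cH_{\kappa_{a,b,c}}\to\cH_\rho$.

Modulo $\CC S_n$, the element $h_i$ is the vector $3\lambda\bigl(e_i-\frac b\nu e_{[n]}\bigr)$. These vectors form a basis of $V$, because $1-nb/\nu=3\lambda/\nu\neq0$. Since $\gr\cH_\rho=S(V)\#S_n$ by Lemma~\ref{le:model}, the elements $h_1^{m_1}\cdots h_n^{m_n}g$ form a basis of $\cH_\rho$. They are the images of the ordered monomials of $\cH_{\kappa_{a,b,c}}$, which are thus linearly independent. So $\cH_{\kappa_{a,b,c}}$ is a Drinfeld orbifold algebra, isomorphic to $\cH_\rho$.

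By Theorem~\ref{thm:SW}, the map $\kappa_{a,b,c}$ satisfies~\eqref{eq:cocycle}--\eqref{eq:second} whenever $\lambda\nu\neq0$. These conditions are polynomial equations in $a,b,c$, and they hold on a dense subset of $\CC^3$, so they hold everywhere. Invariance and the normalization are clear from the definition of $\kappa_{a,b,c}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We end by explaining the origin of $\rho$, which the proof did not need.

\begin{remark}
Let $W=\{\pm1\}^n\rtimes S_n$ act by signed permutations on a space $U$ with orthonormal basis $\xi_1,\dots,\xi_n$. Let $\mathbb H$ be the quotient of $T(U)\#W$ by the relations
\[
[u,v]=\frac14\sum_w\bigl(\langle\act{w}u,v\rangle-\langle u,\act{w}v\rangle\bigr)\,w,
\]
where $w$ runs over the $W$-conjugates of $(123)$. This is a graded Hecke algebra of type $B_n$ (see~\cite[Section~4B]{RS}). It satisfies the conditions of Theorem~\ref{thm:SW}, since the $w$-component of $\psi$ is an alternating $3$-form on the plane $U/U^w$.

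Let $\varepsilon$ be the average of the elements of $\{\pm1\}^n$. Then $\varepsilon\xi_p\xi_q\varepsilon=\delta_{p,q}\,\xi_p^2\varepsilon$, and $\gr(\varepsilon\mathbb H\varepsilon)=\CC[\xi_1^2,\dots,\xi_n^2]\#S_n$. Writing braces for anticommutators, we have $[\xi_i^2,\xi_j^2]=\{\xi_i,\{\xi_j,[\xi_i,\xi_j]\}\}$. If $i\neq j$ and $w$ lies over $g\in S_n$, then
\[
\varepsilon\{\xi_i,\{\xi_j,w\}\}\varepsilon=\bigl(\langle\act{w}\xi_i,\xi_j\rangle\,\xi_j^2+\langle\xi_i,\act{w}\xi_j\rangle\,\xi_i^2\bigr)\,g\varepsilon .
\]
Four conjugates of $(123)$ lie over each $3$-cycle, so
\[
[\xi_i^2,\xi_j^2]\,\varepsilon=(\xi_j^2M_{ij}-\xi_i^2M_{ji})\,\varepsilon .
\]
Hence $e_i\mapsto\xi_i^2\varepsilon$, $g\mapsto g\varepsilon$ defines a homomorphism $\cH_\rho\to\varepsilon\mathbb H\varepsilon$ that takes the ordered monomials to a basis. This is a second proof of Lemma~\ref{le:model}, and it shows that
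\[
\cH_{\kappa_{a,b,c}}\cong\varepsilon\mathbb H\varepsilon\qquad\text{whenever}\quad(a-b)\bigl(3a+(n-3)b\bigr)\neq0 .
\]
For Cherednik algebras, truncations by this kind of idempotent are the partially spherical subalgebras studied by Braverman, Etingof, and Finkelberg~\cite{BEF}. We were led to try one here by analogy with the deformation of the current algebra $\mathfrak g[x^2]$ inside the Yangian, described by Belliard and Regelskis~\cite{BR}.
\end{remark}

\end{document}
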